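\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}{\texttt{@}}
\newcommand{\D}{\mathcal{D}}

\title[An Exact Condition for Self-stabilisation]{An Exact Condition for the Self-stabilisation of Computational Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A computational field is a distributed data structure that devices maintain by repeatedly combining the values of their neighbours. Damiani and Viroli gave a calculus of such fields over noetherian total orders, and proved that a program self-stabilises if its diffusions are monotone and progressive. We replace this sufficient condition by an exact one. Over a noetherian order, spreading self-stabilises on every network if and only if finitely many diffusion maps generate only finitely many values from any given one, and no interval covers itself under these maps. The condition is compositional and yields time bounds independent of the topology. On finite types it is the acyclicity of a graph, whose longest path gives the exact stabilisation time. For monotone diffusions we also find an exact condition over arbitrary total orders. Finally, self-stabilisation of arbitrary programs over finite types is decidable, and a self-stabilising program with $q$ reachable states needs at most $q-1$ rounds, which is optimal.
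\end{abstract}

\maketitle

\section{Introduction}

\emph{Computational fields} assign a value to each device of a network and keep it up to date by local interaction. The standard example is the \emph{gradient}, in which every device estimates its distance from a source by adding one to the least estimate among its neighbours. A field is useful in a changing network when it \emph{self-stabilises}: once the changes stop, it reaches in finite time a state that depends only on the topology and the sensor readings.

Damiani and Viroli~\cite{DV} studied this property in a functional calculus with one communication construct, \emph{spreading}. A device applies a \emph{diffusion} to the values of its neighbours and keeps the least among the results and a local source value. Their main theorem \cite[Theorem~5.3]{DV} says that a program self-stabilises if its values come from noetherian total orders and its diffusions are monotone and progressive. Later work enlarges the language~\cite{VABDP}, admits unbounded real values~\cite{MDB} or, for routing with finitely many weights, drops monotonicity~\cite{DG}. These results retain some form of progressiveness, and they leave open which diffusions are admissible in general.

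In this paper we answer that question in the generality of~\cite{DV}. Our \emph{covering condition} has two clauses, neither of which mentions networks: orbits under finitely many diffusion maps are finite, and no interval covers itself. Over noetherian orders it is necessary and sufficient (Theorem~\ref{thm:main}). The difficult part is the necessity of finite orbits, because a network has finitely many devices and its minima may suppress the very values that make an orbit infinite. Indeed, this part is false over other orders. We also determine the exact stabilisation time over finite types (Theorem~\ref{thm:depth}), and give an exact condition for monotone diffusions over all total orders (Theorem~\ref{thm:general}).

Like the condition of~\cite{DV}, ours concerns a diffusion together with the sorts of its arguments. A particular program may self-stabilise by supplying only some of the arguments that these sorts allow. For individual programs we give a separate characterisation (Theorem~\ref{thm:term}), which is decidable over finite types (Theorem~\ref{thm:finite}).

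The paper is organised as follows. Section~\ref{sec:calc} recalls the calculus. Section~\ref{sec:cond} introduces the covering condition and illustrates it. Section~\ref{sec:prog} treats arbitrary programs, and Section~\ref{sec:main} shows that the condition is exact. Section~\ref{sec:beyond} considers orders that are not noetherian. Section~\ref{sec:rel} discusses related work and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{The Calculus of Computational Fields}\label{sec:calc}

We recall the calculus of~\cite{DV}, pairs included, in the form used by our proofs.

\subsection{Device Computation}

Expressions are built from variables, sensors, constants, conditionals, pairs, projections, function calls and spreadings
\[
\{e_0 : f(\at,e_1,\dots,e_n)\}.
\]
Programs are well typed, have no recursion, and evaluate both branches of a conditional. The \emph{diffusion} $f$ uses neither sensors nor spreadings, and its result has the type of its first argument. Every type is totally ordered. An order is \emph{noetherian} if it has no infinite ascending chain. Equivalently, each nonempty subset has a greatest element. The greatest element of the whole order is then written $\top$. We assume noetherianity only where we say so.

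A device that \emph{fires} evaluates the main expression and stores a \emph{value-tree}, which records the values of all subexpressions. Once calls are unfolded, the nodes of this tree form a fixed finite list of \emph{positions}, in order of evaluation. At the position of a spreading the device stores
\[
\min\{v_0,\ f(w_1,v_1,\dots,v_n),\ \dots,\ f(w_m,v_1,\dots,v_n)\},
\]
where $v_i$ is the value it has just computed for $e_i$, and $w_1,\dots,w_m$ are the values that its neighbours store at the same position. At any other position it stores a function of its sensors and of the values just computed at earlier positions.

A program therefore defines a \emph{local rule}. This consists of a nonempty set $\Sigma$ of sensor states and a function $\delta(\sigma,A)$, which gives the new state of a device from its sensor state $\sigma$ and the finite \emph{set} $A$ of states of its neighbours. We write $Q$ for the least set containing $\delta(\sigma,A)$ for all $\sigma\in\Sigma$ and all finite $A\subseteq Q$, the empty set included.

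\subsection{Network Evolution}

An \emph{environment} $E$ is a finite set of devices, each device $\iota$ having a sensor state $\sigma_\iota$ and a set $\tau(\iota)$ of neighbours. As in~\cite{DV}, the topology is an arbitrary directed graph. A \emph{field} $F$ assigns a state to each device, and $\langle E;F\rangle$ is a \emph{configuration}. The firing of $\iota$ replaces $F(\iota)$ by $\delta(\sigma_\iota,F(\tau(\iota)))$. The environment may also be replaced by any other. Surviving devices then keep their states, and a new device $\iota$ starts from $\delta(\sigma_\iota,\emptyset)$. A configuration is \emph{reachable} if such steps lead to it from the empty one. A firing is \emph{effective} if it changes the field, and a field is \emph{stable} if no firing is effective.

\begin{lem}[Reachability]\label{lem:reach}
Each $\theta\in Q$ is the state of some device in the stable field of an acyclic environment, called a \emph{holder} for $\theta$. A configuration is reachable if and only if its states lie in $Q$.
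\end{lem}
\begin{proof}
For $\theta=\delta(\sigma,A)$, take disjoint holders for the elements of $A$ and add a device with sensor state $\sigma$ that reads those elements. Both kinds of step keep states in $Q$. Conversely, to reach $\langle E;F\rangle$, switch to a disjoint union of holders in which each device $\iota$ of $E$ is to hold $F(\iota)$. Fire all devices in topological order, and then switch to $E$.
\end{proof}

From now on all fields take their states in $Q$.

\subsection{The Self-stabilisation Property}

A \emph{round} is a finite sequence of firings in which every device occurs. A sequence is \emph{$k$-fair} if it can be cut into $k$ rounds, and every sequence is $0$-fair.\footnote{This is how $k$-fairness is used in the proofs of~\cite{DV}; see Lemma~B.2 there. The wording in Section~3.3 of~\cite{DV} also admits $\iota^k\kappa^k\iota^k$, which on two mutual neighbours has the effect of only three firings.} A local rule \emph{self-stabilises} if each environment $E$ has a stable field $F_E$ with the following property: for every field $F$ there is a $k$ such that all $k$-fair sequences lead from $F$ to $F_E$. Its \emph{stabilisation time} is the least $k$ that works for all $E$ and $F$, if there is one.

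\section{Diffusion Systems and the Covering Condition}\label{sec:cond}

\subsection{Diffusion Systems}

The analysis of~\cite{DV} assigns to each spreading a sort-signature $S(S_1,S_2,\dots,S_n)$ of its diffusion $f$. Sorts denote subsets of types, and $\sem{S}\subseteq\sem{S_1}$. The source takes values in $\sem{S_1}$ and the remaining arguments in $\sem{S_2},\dots,\sem{S_n}$. All that matters for us is the set $V=\sem{S_1}$ and the maps $f(\cdot,v_2,\dots,v_n)$ on it, for $v_i\in\sem{S_i}$.

\begin{defi}[Diffusion system]
A \emph{diffusion system} $\D=(V,G)$ is a nonempty totally ordered set $V$ with a nonempty set $G$ of maps $V\to V$. It \emph{describes} a spreading position if, in every reachable value-tree, the source value lies in $V$ and the diffusion with its other arguments fixed acts on $V$ as a member of $G$. The \emph{local rule of $\D$} has $\Sigma=V\times G$, $Q=V$ and
\[
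\delta((s,g),A)=\min(\{s\}\cup g(A)).
\]
We say that $\D$ self-stabilises if this rule does.
\end{defi}

For a sort-signature, this rule is the program $\{\texttt{\#s}:f(\at,\texttt{\#p}_2,\dots,\texttt{\#p}_n)\}$ whose sensors range freely over the sorts. We have only omitted the sensor readings recorded in its value-tree, which no neighbour uses.

A map $g$ is \emph{monotone} if $x\le y$ implies $g(x)\le g(y)$. It is \emph{progressive} if $g(\top)=\top$ and $g(x)>x$ for all $x<\top$. The \emph{stabilising-diffusion condition} of~\cite{DV} asks that every spreading be described by a noetherian system whose maps have both properties.

\subsection{The Covering Condition}

An \emph{interval} is a set $[a,b]\subseteq V$ with $a<b$.

\begin{defi}[Covering]
An interval $I$ \emph{covers} an interval $J$ through $g$ if there are \emph{witnesses} $a,b\in I$, in either order, with $g(a)\le\min J$ and $g(b)\ge\max J$. A \emph{covering cycle} is a sequence of intervals $I_0,\dots,I_m=I_0$, with $m\ge1$, each covering the next through some member of $G$.
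\end{defi}

A covering persists when $I$ is enlarged or $J$ is shrunk.

\begin{defi}[Covering condition]\label{def:cc}
The system $(V,G)$ satisfies the \emph{covering condition} if:
\begin{enumerate}
\item it has \emph{finite orbits}: for each $x\in V$ and each finite $G_0\subseteq G$, the least set containing $x$ and closed under $G_0$ is finite; and
\item it has no covering cycle.
\end{enumerate}
\end{defi}

When $V$ is finite, a \emph{gap} is an interval with two elements. The \emph{covering graph} has the $|V|-1$ gaps as vertices, with an edge from $I$ to $J$ whenever $I$ covers $J$. We shall see that the condition then amounts to the acyclicity of this graph.

\begin{exa}[Progressive maps]\label{exa:prog}
Let $V$ be noetherian and the maps progressive, but not necessarily monotone. A value increases under each map until it reaches $\top$, so orbits are finite by K\"onig's lemma. If $I$ covers $J$ with lower witness $a$, then $g(a)<\top$, so $\min J\ge g(a)>a\ge\min I$. There is thus no covering cycle, and the stabilising-diffusion condition implies the covering condition.
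\end{exa}

\begin{exa}[Testing the neighbours]\label{exa:test}
Order pairs of booleans as $00<01<10<11$, and let $f(x,c)=\langle c,\neg\,\mathrm{fst}\,x\rangle$. This diffusion is neither monotone nor progressive. The only edges of its covering graph lead from $[01,10]$ to the other two gaps. In the stable field of
\[
\neg\,\mathrm{snd}\,\{\langle c,1\rangle : f(\at,c)\}
\]
a device holds true exactly when some neighbour has $c$ true.

No program satisfying the stabilising-diffusion condition computes this field. In such a program $\min(s,g(s))=s$ at every spreading. By induction on positions, the value-tree of an isolated device is then also stable on two mutual neighbours with the same sensors. So the program cannot tell these two networks apart.
\end{exa}

\section{Self-stabilisation of Arbitrary Programs}\label{sec:prog}

The results of this section use no assumption on the orders. A local rule \emph{terminates} if it admits no infinite sequence of effective firings. It is \emph{bounded} if firings lead from each configuration to only finitely many others. It is \emph{unambiguous} if no environment has two stable fields.

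\begin{thm}[Self-stabilisation is termination]\label{thm:term}
For every local rule the following are equivalent: \textup{(a)} it self-stabilises; \textup{(b)} it terminates; \textup{(c)} it is bounded and unambiguous.
\end{thm}
\begin{proof}See Appendix~\ref{app:prog}.\end{proof}

Termination makes no reference to rounds, and so it passes easily from the parts of a program to the whole.

\begin{thm}[Composition]\label{thm:comp}
If every spreading position of a program is described by a self-stabilising diffusion system, then the program self-stabilises.
\end{thm}
\begin{proof}
Fix an infinite sequence of firings. We show by induction that each position $p$ changes only finitely often. After some point no earlier position changes on any device, so each firing recomputes there the values already stored. If $p$ is not a spreading, it then changes at most once on each device. Otherwise let $(V,G)$ describe $p$. The values stored at $p$ lie in $V$, by induction on the definition of $Q$. From this point on they evolve by the local rule of $(V,G)$ in a fixed environment, and that rule terminates. Hence the program terminates, and Theorem~\ref{thm:term} applies.
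\end{proof}

To measure time we follow two executions at once. For $A\subseteq Q\times Q$ let $A_1,A_2$ be its projections, let $\Delta$ be the diagonal, and put
\[
P_0=Q\times Q,\qquad
P_{k+1}=\{(\delta(\sigma,A_1),\delta(\sigma,A_2)) : \sigma\in\Sigma,\ A\subseteq P_k\text{ finite}\}.
\]

\begin{thm}[Finitely many states]\label{thm:finite}
Let $|Q|=q$ be finite. The rule self-stabilises if and only if it is unambiguous, and if and only if $P_{q-1}=\Delta$. Its stabilisation time is then the least $k$ with $P_k=\Delta$. In particular this time is at most $q-1$, a bound attained by a program for each $q\ge2$, and self-stabilisation is decidable for programs over finite types.
\end{thm}
\begin{proof}See Appendix~\ref{app:prog}.\end{proof}

\section{The Covering Condition is Necessary and Sufficient}\label{sec:main}

\subsection{Exactness and Stabilisation Time}

We can now state the main result.

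\begin{thm}[Exactness]\label{thm:main}
A diffusion system over a noetherian order self-stabilises if and only if it satisfies the covering condition. The condition is sufficient over every total order.
\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

\begin{thm}[Exact stabilisation time]\label{thm:depth}
A diffusion system with $V$ finite self-stabilises if and only if its covering graph is acyclic. Its stabilisation time is then the number of vertices on a longest path of that graph.
\end{thm}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

For instance, the system of Example~\ref{exa:test} has stabilisation time $2$. The following corollary contains the main theorem of~\cite{DV}, by Example~\ref{exa:prog}, and shows that its hypothesis on sort-signatures cannot be weakened beyond ours.

\begin{cor}[Programs]
If every spreading position of a program is described by a system satisfying the covering condition, then the program self-stabilises. For each finite set of sensor states, one number of rounds suffices on all networks that use, and have used, only those states. Conversely, if the system of a noetherian sort-signature violates the condition, then some program that respects the signature does not self-stabilise.
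\end{cor}
\begin{proof}
The first claim follows from Theorems~\ref{thm:main} and~\ref{thm:comp}. Restrict $\Sigma$ to a finite set. By induction each position takes finitely many values, since a spreading stays within the orbits of finitely many sources under finitely many maps. So Theorem~\ref{thm:finite} applies. For the converse take $\{\texttt{\#s}:f(\at,\texttt{\#p}_2,\dots,\texttt{\#p}_n)\}$. It does not terminate, by Theorems~\ref{thm:main} and~\ref{thm:term}.
\end{proof}

\begin{cor}[Maps that fix the top]\label{cor:top}
A noetherian system whose maps all fix $\top$ self-stabilises if and only if they are all progressive.
\end{cor}
\begin{proof}
If $g(a)\le a<\top$, then $[a,\top]$ covers itself. The other direction is Example~\ref{exa:prog}.
\end{proof}

\subsection{An Outline of the Proof of Theorem~\ref{thm:main}}

Two stable fields of one environment give a covering cycle, and finite orbits give boundedness. Sufficiency then follows from Theorem~\ref{thm:term}. For necessity we assume self-stabilisation and proceed as follows.
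\begin{description}
\item[Lemmas~\ref{lem:ring}--\ref{lem:nocycle}] A covering cycle would give a ring with two stable fields, so there is none.
\item[Lemmas~\ref{lem:cuts} and~\ref{lem:self}] Over a noetherian order more is true: a finite union of intervals cannot be covered even piecewise by its own iterated images.
\item[Lemma~\ref{lem:desc}] A finite network can follow any infinite trajectory that splits into finitely many descending subsequences. So no such trajectory exists.
\item[Lemmas~\ref{lem:refine} and~\ref{lem:compact}] Suppose an orbit is infinite. By Lemma~\ref{lem:self} it has ever finer partitions, whose limit is an infinite compact space on which the maps are contractions. In that space we find a trajectory excluded by Lemma~\ref{lem:desc}.
\end{description}

\section{Beyond Noetherian Types}\label{sec:beyond}

A \emph{capped map} is a map $x\mapsto\min(s,g(x))$ with $s\in V$ and $g\in G$. A map is \emph{absorbing} if it has a fixed point that its iterates reach from every argument in finitely many steps. Compositions are always of one or more maps.

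\begin{thm}[Arbitrary total orders]\label{thm:general}
Let $\D=(V,G)$ be any diffusion system.
\begin{enumerate}
\item $\D$ self-stabilises if and only if it is bounded and has no covering cycle.
\item If the maps in $G$ are monotone, then $\D$ self-stabilises if and only if every composition of capped maps is absorbing.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:general}.\end{proof}

For monotone maps, a composition of capped maps has the form $\min(c,u(\cdot))$, where $c\in V$ and $u$ is a composition of members of $G$. So part~(2) covers, for example, gradients over the unbounded reals with positive increments and finite sources. The next two examples show that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:general}(2) are needed.

\begin{exa}[Infinite orbits over an order that is not noetherian]
Let $V$ be the real interval $[0,1]$ and let $\alpha\in(0,1)$ be irrational. Let $G$ consist of $x\mapsto\min(x+\alpha,1)$ and $x\mapsto\max(x+\alpha-1,0)$. A composition of $m$ capped maps has the form $x\mapsto\max(l,\min(r,x+\beta))$, where $l\le r$ and $\beta\in m\alpha+\mathbb Z$. As $\beta\ne0$, it is absorbing, so the system self-stabilises. Yet the orbit of $0$ contains the fractional part of every positive multiple of $\alpha$.
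\end{exa}

\begin{exa}[Absorption is not enough without monotonicity]
Let $V=\{\bot\}\cup\{0,-1,-2,\dots\}$ with $\bot$ least, a noetherian order. Fix a binary word $w_0w_1\cdots$ that is not eventually periodic. For $b\in\{0,1\}$ put $g_b(-n)=-n-1$ if $w_n=b$, and let $g_b$ take the value $\bot$ at all other arguments. Upper endpoints decrease along coverings, so there is no covering cycle. Every composition of capped maps is absorbing. Indeed, iterates that avoided $\bot$ would eventually fall below all the caps, and $w$ would be eventually periodic. But the orbit of $0$ is infinite, so the system does not self-stabilise.
\end{exa}

\section{Related Work and Discussion}\label{sec:rel}

\subsection{Self-stabilising fields}

The closest work is~\cite{DV}, whose calculus and notion of self-stabilisation we use. Viroli et al.~\cite{VABDP} give a self-stabilising fragment of the full field calculus. It includes constructs that we do not treat, but its spreading pattern still uses monotone progressive functions. Mo, Dasgupta and Beal~\cite{MDB} consider monotone diffusions on the nonnegative reals with increments bounded away from zero. They also handle infinite source values, accelerated updates and persistent perturbations, which we do not. The $r$-operators of Ducourthial and Tixeuil~\cite{DT} are an earlier sufficient algebraic condition. All these conditions are sufficient only. Theorem~\ref{thm:comp} is an instance of the hierarchical composition of~\cite{GH}, also used in~\cite{DV}.

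\subsection{Routing algebras}

Sobrinho~\cite{Sob} characterises the convergence of path-vector protocols by a condition on the cycles of the network. Daggitt and Griffin~\cite{DG} prove convergence to a unique state for distance-vector protocols with finitely many weights and strictly increasing policies, and more generally on Sobrinho's free networks. They allow messages to be lost and reordered. The observation that monotonicity can be dropped for progressive maps on finite types is therefore due to them, and Corollary~\ref{cor:top} is a close relative of these results. Their algebras require every policy to fix the worst weight. Theorem~\ref{thm:main} has no such requirement and allows infinite types. The use of ultrametrics to prove asynchronous convergence is discussed in~\cite{Gur}; we use one for the converse direction.

\subsection{Automata and dynamics}

That several stable states allow oscillation is known for stateless protocols with simultaneous activations~\cite{JSW,DELSZ}. The implication from (b) to (c) in Theorem~\ref{thm:term} is an analogue, obtained by changing the network. The bound $q-1$ adapts the classical argument for definite automata~\cite{PRS}. The sets $P_k$ apply to pairs of states the iteration that Kuusisto and Reiter~\cite{KR} use for forgetful distributed automata. Covering graphs come from the dynamics of continuous interval maps~\cite{BGMY}, and passing to a minimal infinite closed set is a standard device of symbolic dynamics. Appendix~\ref{app:general} uses policy iteration~\cite{CGGMP} and the usual sandwich argument for monotone asynchronous iterations~\cite{Ber}. Its reduction to one variable resembles that of~\cite{ANPSW} for least fixed points over semirings.

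\section{Conclusions and Future Work}\label{sec:concl}

Over noetherian types, finite orbits and the absence of covering cycles are exactly what spreading needs in order to self-stabilise. Over finite types the covering graph decides the condition and gives the stabilisation time.

Some questions remain open. If the order is not noetherian and the maps are not monotone, our criterion contains boundedness, which refers to executions, and we have no replacement stated in terms of the maps alone. The same holds for individual programs over infinite types. Moreover, our necessity proofs use directed networks, so a weaker condition might suffice on symmetric topologies.

\appendix

\section{Proof of Theorem~\ref{thm:term} and Theorem~\ref{thm:finite}}\label{app:prog}

A device that does not fire in a given sequence can be \emph{frozen}: we change its sensors and neighbours so that it holds its present state in a fresh holder (Lemma~\ref{lem:reach}). The sequence is unaffected, and the devices of the holder can fire at any time without effect.

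\begin{proof}[Proof of Theorem~\ref{thm:term}]
\textbf{(a) implies (b).} Take an infinite sequence of effective firings. After dropping a prefix, each device fires infinitely often or never. Freeze those that never fire, and insert infinitely many firings of each device of their holders. For every $k$, all long prefixes of the new sequence are $k$-fair. The field is therefore eventually constant, a contradiction.

\textbf{(b) implies (c).} The tree of effective sequences from a configuration is finitely branching and has no infinite branch. It is therefore finite, and the rule is bounded.

Suppose that $F\ne F'$ are both stable in $E$. Form an environment with devices $(\iota,j)$, $j\in\mathbb Z/3$, where $(\iota,j)$ has sensor state $\sigma_\iota$ and neighbours $(\kappa,j-1)$ for $\kappa\in\tau(\iota)$. If layer $j-1$ holds $F$ or $F'$, firing all of layer $j$ copies that field into it. Firing layer $1$ and then layer $0$ turns $(F,F',F')$ into its rotation $(F',F,F')$. This can be continued for ever, contrary to (b).

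\textbf{(c) implies (b).} By boundedness, an infinite effective sequence contains a cycle $F_0,\dots,F_m=F_0$ with $m\ge1$. Freeze the devices that do not fire in it and append a firing of each device of their holders. Now every device fires in the cycle.

Let $X_\iota$ be the set of states of $\iota$ along the cycle. Each $a\in X_\iota$ is written by a firing of $\iota$, so $a=\delta(\sigma_\iota,F_{t(\iota,a)}(\tau(\iota)))$ for some index $t(\iota,a)$. Form an environment with devices $(\iota,a,b)$ for $a,b\in X_\iota$. Such a device has sensor state $\sigma_\iota$ and neighbours
\[
\bigl(\kappa,\ F_{t(\iota,a)}(\kappa),\ F_{t(\iota,b)}(\kappa)\bigr),\qquad\kappa\in\tau(\iota).
\]
The fields $(\iota,a,b)\mapsto a$ and $(\iota,a,b)\mapsto b$ are both stable. They differ because some $X_\iota$ has at least two elements. This contradicts (c).

\textbf{(b) and (c) imply (a).} Let $k$ bound the lengths of the effective sequences from $\langle E;F\rangle$. A round that starts from an unstable field contains an effective firing. Hence every $k$-fair sequence ends in a stable field, which is unique by (c).
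\end{proof}

\begin{lem}[Pairs of executions]\label{lem:pairs}
A pair $(a,b)$ lies in $P_k$ if and only if two $k$-fair sequences in one environment, started from arbitrary fields, leave the states $a$ and $b$ at the same device.
\end{lem}
\begin{proof}
Both directions are by induction, the case $k=0$ being clear. In a $(k+1)$-fair sequence, the last firing of a device is preceded by a $k$-fair sequence. The pairs of states that it reads from its neighbours in the two executions thus form a subset of $P_k$. This proves the ``if'' part.

Conversely, we realise each pair of $P_k$ from two initial fields by $k$ repetitions of one ordering of the devices. Given $\sigma$ and $A\subseteq P_k$, take disjoint realisations of the pairs in $A$. Add a device with sensor state $\sigma$ that reads them, and put it first in the ordering. In repetition $k+1$ it reads $A_1$ in one execution and $A_2$ in the other.
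\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:pairs}, $P_k=\Delta$ if and only if, in each environment, all $k$-fair sequences end in the same field. That field is stable, since an extension of a $k$-fair sequence is $k$-fair. This gives the formula for the time. Since self-stabilisation implies unambiguity, it remains to show that unambiguity implies $P_{q-1}=\Delta$.

The relations $P_k$ are reflexive and symmetric and they decrease, so $P_j=P_{j+1}$ for some $j$. Take the pairs in $P_j$ as devices, and give each the sensor state $\sigma$ and the neighbours $A\subseteq P_j$ that put it in $P_{j+1}$. The two projections are stable fields, so $P_j=\Delta$.

Let $\equiv_k$ be the transitive closure of $P_k$. Suppose $a_i\equiv_k b_i$ for finitely many $i$. Join each $a_i$ to $b_i$ by a $P_k$-path, padding the paths to equal length. Applying $\delta(\sigma,\cdot)$ step by step gives $\delta(\sigma,\{a_i\}_i)\equiv_{k+1}\delta(\sigma,\{b_i\}_i)$. These pairs include all of $P_{k+1}$, so $\equiv_k$ determines $\equiv_{k+1}$. The decreasing sequence $\equiv_0,\equiv_1,\dots$ is therefore constant from its first repetition. It can decrease strictly at most $q-1$ times, so $\equiv_{q-1}$ is equality and $P_{q-1}=\Delta$.

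For sharpness take $\{\texttt{\#s}:\mathrm{succ}(\at)\}$ on $\{0,\dots,q-1\}$, where $\mathrm{succ}(x)=\min(x+1,q-1)$ and the sensor reads $0$ or $q-1$. Its reachable value-trees are $0(0)$ and $v(q-1)$ for $1\le v\le q-1$. It self-stabilises by Example~\ref{exa:prog} and Theorems~\ref{thm:main} and~\ref{thm:comp}. A device that is its own only neighbour, senses $q-1$ and starts from $0(0)$ needs $q-1$ rounds. Finally, over finite types $Q$ and the sets $P_k$ can be computed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:depth}}\label{app:main}

\subsection{Covering Cycles}

Here $V$ is any total order. We write $(s_\iota,g_\iota)$ for the sensor state of a device $\iota$.

\begin{lem}[Unambiguity]\label{lem:unamb}
A system without covering cycles is unambiguous.
\end{lem}
\begin{proof}
Let stable fields $F,F'$ differ at $\iota$, say $F(\iota)<F'(\iota)\le s_\iota$. Then $F(\iota)=g_\iota(F(\kappa))$ for some neighbour $\kappa$, and $F'(\iota)\le g_\iota(F'(\kappa))$. So the fields differ at $\kappa$, and the interval between their values at $\kappa$ covers the one at $\iota$. Repeating the argument, we meet some device twice and obtain a covering cycle.
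\end{proof}

\begin{lem}[Rings]\label{lem:ring}
In a self-stabilising system, every composition $u$ of capped maps is absorbing.
\end{lem}
\begin{proof}
Place the $m$ capped maps in order on a directed ring of $m$ devices, and let the last device hold $x$. After $n$ sweeps around the ring it holds $u^n(x)$. For large $n$ this is its stable value, which does not depend on $x$.
\end{proof}

\begin{lem}[Following a covering]\label{lem:follow}
Let $I_{t-1}$ cover $I_t$ through a map $h_t$, for $1\le t\le k$. Let $V_t\subseteq V$ contain the endpoints of $I_t$ and the witnesses in $I_t$, and suppose $h_t(V_{t-1})\subseteq V_t$. Then there are $a_t\ne b_t$ in $V_t$, for $0\le t\le k$, and $s_t\in V_t$ such that
\[
a_t=\min(s_t,h_t(a_{t-1})),\qquad b_t=\min(s_t,h_t(b_{t-1}))\qquad(1\le t\le k).
\]
\end{lem}
\begin{proof}
Define symmetric relations by $B_0=V_0\times V_0$ and
\[
B_t=\{(\min(s,h_t(a)),\min(s,h_t(b))) : s\in V_t,\ (a,b)\in B_{t-1}\}.
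\]
We claim that any two points of $I_t\cap V_t$ are joined by a $B_t$-path. This holds for $t=0$. For the inductive step, join the witnesses $a,b\in I_{t-1}$ by a $B_{t-1}$-path. For $s\in I_t\cap V_t$ we have $h_t(a)\le s\le h_t(b)$. So the image of the path under $\min(s,h_t(\cdot))$ joins $h_t(a)$ to $s$, which proves the claim.

The endpoints of $I_k$ are distinct, so $B_k$ contains a pair $a_k\ne b_k$. Trace this pair back through the definition.
\end{proof}

\begin{lem}[No covering cycle]\label{lem:nocycle}
A self-stabilising system has no covering cycle.
\end{lem}
\begin{proof}
Take a cycle of length $m$ through maps $g_t$, and extend it periodically to all integers $t$. Let $c$ be its greatest endpoint or witness. The capped maps $h_t=\min(c,g_t(\cdot))$ give the same coverings. Let $V_t$ consist of all values $h_t\circ\dots\circ h_{r+1}(x)$, where $r\le t$ and $x$ is an endpoint or witness in $I_r$; for $r=t$ this means $x$ itself. The set $V_t$ depends only on $t$ modulo $m$, and is finite by Lemma~\ref{lem:ring}.

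For large $k$, Lemma~\ref{lem:follow} therefore gives $t<t'$ with $(a_t,b_t)=(a_{t'},b_{t'})$. A composition of capped maps then has two fixed points, contrary to Lemma~\ref{lem:ring}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
By Theorem~\ref{thm:finite}, it suffices to show that $P_k\ne\Delta$ if and only if the covering graph has a walk with $k$ edges. Given such a walk, Lemma~\ref{lem:follow} with $V_t=V$ gives pairs $(a_t,b_t)\in P_t\setminus\Delta$.

Conversely, we show that if $(c,d)\in P_k$ and $c<d$, then each gap $J\subseteq[c,d]$ ends a walk with $k$ edges. This is trivial for $k=0$. For $k\ge1$, as in Lemma~\ref{lem:unamb}, there are $(a,b)\in P_{k-1}$ and $g\in G$ with $g(a)=c$ and $g(b)\ge d$. As $x$ moves from $a$ to $b$, the value $g(x)$ passes from one side of $J$ to the other. So some gap between $a$ and $b$ covers $J$, and induction applies.
\end{proof}

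\subsection{Finite Orbits}

Let a noetherian system self-stabilise, and fix $x_0\in V$ and a nonempty finite $G_0\subseteq G$. The orbit of $x_0$, with the maps of $G_0$, is again a noetherian self-stabilising system. \emph{In this subsection $(V,G)$ denotes that system.} Thus $G$ is finite and $V$ is generated by $x_0$. The members of $G$ are capped maps, with cap $\top=\max V$. We must show that $V$ is finite.

A \emph{cut} is an element $z<\top$. It \emph{separates} $a$ and $b$ if $\min(a,b)\le z<\max(a,b)$, so $[a,b)$ is the set of cuts separating $a<b$. For cuts $z,z'$ write $z\to_g z'$ if, for some $y>z$, the cut $z'$ separates $g(z)$ from $g(x)$ for every $x\in(z,y]$. We then call $z'$ a \emph{successor} of $z$. For a set $H$ of cuts, $H^+$ is the set of cuts reached from $H$ by taking successors one or more times.

\begin{lem}[Cuts]\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item If $z'$ separates $g(a)$ and $g(b)$, then $z\to_g z'$ for some $z$ separating $a$ and $b$.
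\item If $z\to_g z'$ and $y>z$, then $[z,y]$ covers $[z',y']$ through $g$ for some $y'>z'$.
\item No cut $z$ belongs to $\{z\}^+$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Point (1).} Say $a<b$. Take the greatest $z\in[a,b]$ such that $z'$ separates $g(z)$ from $g(b)$, and put $y=b$.

\textbf{Point (2).} Choose $x\in(z,y]$ such that $z'$ separates $g(z)$ from $g(x)$, and put $y'=\max(g(z),g(x))$.

\textbf{Point (3).} Suppose $z_0\to_{g_1}z_1\to_{g_2}\dots\to_{g_m}z_m=z_0$. We claim that for each $i$ and each $y'>z_i$ there is $y>z_{i-1}$ such that $g_i<y'$ on $[z_{i-1},y]$. If not, each interval $[z_{i-1},y]$ contains a point with image at least $y'$. It also contains a point with image at most $z_i$, so it covers $[z_i,y']$. By~(2), a chain of $m-1$ coverings leads from $[z_i,y']$ around the cycle to some $[z_{i-1},y]$. This is a covering cycle, contrary to Lemma~\ref{lem:nocycle}.

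The claim implies $g_i(z_{i-1})\le z_i$. By the definition of $\to_{g_i}$, it follows that $g_i>z_i$ on some nonempty $(z_{i-1},y]$. Starting from any $y_m>z_m$, we can therefore choose $y_{i-1}>z_{i-1}$, for $i=m,\dots,1$, such that $g_i$ maps $(z_{i-1},y_{i-1}]$ into $(z_i,y_i]$.

Let $u=g_m\circ\dots\circ g_1$ and $x\in(z_0,y_0]$. Then $u(x)>z_0$. With the endpoints as witnesses, a chain of coverings leads from $[z_0,x]$ to $[z_0,u(x)]$. Lemma~\ref{lem:nocycle} gives $u(x)<x$. So $u$ maps $(z_0,y_0]$ into itself and has no fixed point there, contrary to Lemma~\ref{lem:ring}.
\end{proof}

\begin{lem}[No self-covering set]\label{lem:self}
No nonempty finite union $H$ of sets $[a,b)$ satisfies $H\subseteq H^+$.
\end{lem}
\begin{proof}
Each such $H$ has a least element $z$. By noetherianity, choose a counterexample for which $z$ is greatest. We have $z\in\{c\}^+$ for some $c\in H$, and $c>z$ by Lemma~\ref{lem:cuts}(3). Choose $y>c$ with $[c,y)\subseteq H$. Points (2) and (1) of Lemma~\ref{lem:cuts}, applied along the path from $c$ to $z$, give $y'>z$ with $[z,y')\subseteq[c,y)^+$.

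Put $w=\min(c,y')$ and $H'=H\cap[w,\top)$. This set contains $[c,y)$, so $H\setminus H'\subseteq[z,w)\subseteq(H')^+$. Therefore $H'\subseteq H\subseteq H^+\subseteq(H')^+$. So $H'$ is a counterexample whose least element exceeds $z$.
\end{proof}

\begin{lem}[No descending trajectory]\label{lem:desc}
Let $v_t=g_t(v_{t-1})$ with $g_t\in G$, for all $t\ge1$. There is no colouring $\chi$ of the indices by finitely many colours such that $v_t<v_s$ whenever $s<t$ and $\chi(s)=\chi(t)$.
\end{lem}
\begin{proof}
Suppose there is one. Refine it so that $\chi(t)$ determines $g_t$. Take as devices the finitely many pairs $\iota_t=(\chi(t),\chi(t+1))$, $t\ge1$. A device $(c,c')$ has source $\top$ and the map determined by $c$. Its neighbours are all devices of the form $(c'',c)$.

Choose $T$ such that every device occurs among $\iota_1,\dots,\iota_T$. For $t\ge T$, let $F_t$ give each device the value $v_s$, where $s\le t$ is the last index with $\iota_s$ equal to that device. Fire $\iota_{t+1}$ in $F_t$. Each of its neighbours holds some $v_s$ with $s\le t$ and $\chi(s+1)=\chi(t+1)$, and
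\[
g_{t+1}(v_s)=g_{s+1}(v_s)=v_{s+1}\ge v_{t+1}.
\]
Equality holds for the neighbour $\iota_t$, so the firing produces $F_{t+1}$. It is effective, since the old value of $\iota_{t+1}$ has an earlier index of the same colour. This contradicts Theorem~\ref{thm:term}.
\end{proof}

An equivalence relation on $V$ is \emph{convex} if each class contains every point lying between two of its members. Let $\sim_0$ have a single class. Let $\sim_{k+1}$ be the least convex equivalence such that $g(a)\sim_{k+1}g(b)$ whenever $a\sim_k b$ and $g\in G$. By induction, $\sim_{k+1}$ refines $\sim_k$. Each $\sim_k$ has finitely many classes, because $V=\{x_0\}\cup\bigcup_{g\in G}g(V)$.

\begin{lem}[Refinement]\label{lem:refine}
If the number of classes of $\sim_k$ is bounded, then $V$ is finite.
\end{lem}
\begin{proof}
For some $k$ the relations $\sim_k$ and $\sim_{k+1}$ coincide; call this relation $\sim$. Call a cut \emph{inner} if it separates two equivalent elements. We must show that there is no inner cut, so suppose there is one.

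Choose a representative of each class, and write $r(x)$ for that of $x$. Let $W$ be a finite set containing $x_0$, the representatives, their images under $G$, and two distinct equivalent elements. Let $H$ be the set of cuts that separate two equivalent elements of $W$. It is a nonempty finite union of sets $[a,b)$.

We claim that every cut separating $x$ from $r(x)$ lies in $H\cup H^+$. This is clear for $x=x_0$. Let $x=g(x')$, where the claim holds for $x'$. Then $g(r(x'))\sim x\sim r(x)$. A cut separating $x$ from $r(x)$ either separates $g(r(x'))$ from $r(x)$, and so lies in $H$, or separates $g(x')$ from $g(r(x'))$. In the second case it lies in $H^+$, by Lemma~\ref{lem:cuts}(1) and induction. This proves the claim, and hence all inner cuts lie in $H\cup H^+$.

Every inner cut $z$ separates $g(a)$ and $g(b)$ for some $a\sim b$ and $g\in G$. Otherwise the two sides of $z$ would form a convex equivalence containing $\sim_{k+1}$, and $z$ would not be inner. So, by Lemma~\ref{lem:cuts}(1), every inner cut is a successor of an inner cut. Hence $H\subseteq H^+$, contrary to Lemma~\ref{lem:self}.
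\end{proof}

\begin{lem}[Boundedly many classes]\label{lem:compact}
The number of classes of $\sim_k$ is bounded.
\end{lem}
\begin{proof}
Suppose it is unbounded.

\textbf{Step 1: a compact space.} Let $K$ be the set of sequences $C_0\supseteq C_1\supseteq\cdots$ in which $C_k$ is a class of $\sim_k$. Order two sequences by their first differing classes. Their distance $d$ is $2^{-k}$, where $k$ is the last index at which they agree. Then $K$ is an infinite compact ultrametric space with convex balls. Each $x\in V$ gives a point $[x]\in K$. These points are dense, and $[x]<[y]$ implies $x<y$.

Each $g\in G$ sends classes of $\sim_k$ into classes of $\sim_{k+1}$. It therefore acts on $K$, with
\[
g[x]=[g(x)],\qquad d(g\xi,g\eta)\le d(\xi,\eta)/2.
\]
Write $G(\Omega)=\bigcup_{g\in G}g(\Omega)$. By compactness and density, $K=\{[x_0]\}\cup G(K)$.

The order of $K$ is noetherian. Indeed, given an ascending chain, choose around each term a ball that excludes the adjacent terms. These balls are disjoint and ascending, and by density they give an ascending chain in $V$. So each point of $K$, unless it is least, has a greatest point below it. By convexity, \emph{each point is the least element of every sufficiently small ball around it}. In particular, the greatest element of a nonempty subset of $K$ is isolated in that subset.

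\textbf{Step 2: neighbourhoods of finite sets.} Let $Z\subseteq K$ be finite and nonempty, and put $N=\{\xi:d(\xi,Z)<\varepsilon\}$. Take $\varepsilon$ smaller than all distances between distinct points of $Z\cup G(Z)\cup\{[x_0]\}$. Then $[x_0]\in N$ implies $[x_0]\in Z$. Moreover,
\begin{equation}\label{eq:contract}
\eta\in N\text{ and }g\eta\in N\quad\text{imply}\quad d(g\eta,Z)\le d(\eta,Z)/2.
\end{equation}
To see this, let $z,z'\in Z$ be nearest to $\eta$ and $g\eta$. The ultrametric inequality gives $d(gz,z')<\varepsilon$, so $gz=z'$.

\textbf{Step 3: a minimal infinite set.} Call $\Omega\subseteq K$ \emph{generated} if it is closed and $\Omega\subseteq\{[x_0]\}\cup G(\Omega)$. By compactness, the intersection $Z$ of a chain of infinite generated sets is nonempty and generated. It is also infinite. Otherwise some member $\Omega$ of the chain lies in the open set $N$ of Step~2. By~\eqref{eq:contract}, the number $\rho=\sup_{\xi\in\Omega}d(\xi,Z)$ then satisfies $\rho\le\rho/2$, so that $\Omega\subseteq Z$ is finite.

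Zorn's lemma now gives a minimal infinite generated set $\Omega$. Let $Z$ be its set of accumulation points. This is a nonempty closed subset of $\Omega$, and it is proper by Step~1. It is also generated. Indeed, a point of $Z$ is a limit of distinct points $g\eta_n$, with one $g\in G$ and $\eta_n\in\Omega$, so it is the image of an accumulation point of the $\eta_n$. By minimality, $Z$ is finite.

Choose $N$ for this $Z$ as in Step~2, with $\varepsilon$ so small that each $z\in Z$ is least in its $\varepsilon$-ball. The set $Y=Z\cup(\Omega\setminus N)$ is finite, because $\Omega\setminus N$ is compact and has no accumulation point.

\textbf{Step 4: a trajectory.} Make $\Omega$ a directed graph, with an edge from $\xi$ to $g\xi$ whenever $g\in G$ and both points lie in $\Omega$. From any vertex we can walk backwards, either until we reach $[x_0]$ or for ever. An infinite backward walk visits $Y$ infinitely often. Otherwise it eventually stays in $N\setminus Z$, where by~\eqref{eq:contract} its distance from $Z$ at least doubles at each step. So it visits some $\eta\in Y$ twice, and $\eta$ is fixed by a composition $u$ of members of $G$. By Lemma~\ref{lem:ring}, $u$ has a fixed point $p\in V$. A contraction has only one fixed point, so $\eta=[p]$.

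Thus every vertex of the infinite graph $\Omega$ is reachable from one of finitely many vertices of the form $[v]$. Out-degrees are finite, so K\"onig's lemma gives an infinite path of distinct vertices starting at some $[v_0]$. This path lifts to values $v_t=g_t(v_{t-1})$ in $V$. After dropping a prefix, all the $[v_t]$ lie in $N\setminus Z$, and by~\eqref{eq:contract} their distances from $Z$ strictly decrease.

Colour $t$ by the point of $Z$ nearest to $[v_t]$. Let $s<t$ have the same colour $z$. Some ball around $z$ contains $[v_t]$ but not $[v_s]$. This ball is convex and $z<[v_s]$, so $[v_t]<[v_s]$. Hence $v_t<v_s$, contrary to Lemma~\ref{lem:desc}.
\end{proof}

\noindent\textbf{Restatement of Theorem~\ref{thm:main} (Exactness).} \emph{A diffusion system over a noetherian order self-stabilises if and only if it satisfies the covering condition. The condition is sufficient over every total order.}

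\begin{proof}
Assume the condition. The values that firings produce from a configuration lie in the orbits of its sources and initial values under its finitely many maps. So the rule is bounded. It is unambiguous by Lemma~\ref{lem:unamb}, and self-stabilises by Theorem~\ref{thm:term}.

Conversely, a self-stabilising system has no covering cycle by Lemma~\ref{lem:nocycle}. If its order is noetherian, its orbits are finite by Lemmas~\ref{lem:refine} and~\ref{lem:compact}.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Part~(1) follows from Theorem~\ref{thm:term} and Lemmas~\ref{lem:unamb} and~\ref{lem:nocycle}. Necessity in part~(2) is Lemma~\ref{lem:ring}. So assume that the maps are monotone and that all compositions of capped maps are absorbing.

Fix an environment and order its fields pointwise. Let $\Phi(x)$ be the field whose value at $\iota$ is $\min(\{s_\iota\}\cup g_\iota(x(\tau(\iota))))$. A \emph{policy} $\pi$ selects one neighbour for each device that has any, and $\Phi_\pi$ is the corresponding map when only the selected neighbours are kept. All these maps are monotone and $\Phi\le\Phi_\pi$. For each $x$, some policy satisfies $\Phi_\pi(x)=\Phi(x)$.

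\begin{lem}[Policies]\label{lem:policy}
Each $\Phi_\pi$ is absorbing. If $x^\pi$ denotes its fixed point, then $\Phi(x^\pi)=x^\pi$ for some $\pi$.
\end{lem}
\begin{proof}
Following $\pi$ from a device leads to a device without neighbours or to a cycle. On a cycle of length $m$, the map $\Phi_\pi^m$ acts on each coordinate as a composition of capped maps. Under iteration these coordinates therefore become constant, with values independent of the initial field. The other coordinates follow in finitely many further steps.

Choose $x^\pi$ minimal among the finitely many fixed points of policies, and choose $\pi'$ with $\Phi_{\pi'}(x^\pi)=\Phi(x^\pi)\le x^\pi$. The iterates of $\Phi_{\pi'}$ decrease from $x^\pi$, so $x^{\pi'}\le\Phi(x^\pi)\le x^\pi$. Minimality gives equality.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:general}(2)]
Fix $x^*=x^\pi$ as in Lemma~\ref{lem:policy}, and let $F$ be any field. Put $y(\iota)=\max(s_\iota,F(\iota))$. Then $F\le y$, $\Phi(y)\le y$ and $x^*\le y$. For large $k$ we have
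\[
x^*\le\Phi^k(y)\le\Phi_\pi^k(y)=x^*.
\]

Next apply Lemma~\ref{lem:policy} to the environment with sources $\min(s_\iota,F(\iota))$. It gives a field $z=\min(F,\Phi(z))$, so $z\le F$ and $z\le\Phi(z)$. From $z\le\Phi_\pi(z)$ we get $z\le x^*$. The fields $z_k=\Phi^k(z)$ thus increase and stay below $x^*$.

Some policy $\pi'$ satisfies $\Phi_{\pi'}(z_k)=z_{k+1}$ for infinitely many $k$. By monotonicity and induction on $n$, each $\Phi_{\pi'}^n(z)$ lies below some $z_k$. Hence $x^{\pi'}\le z_k$ for large $k$. Also $x^*=\Phi(x^*)\le\Phi_{\pi'}(x^*)$, which gives $x^*\le x^{\pi'}$. So $z_k=x^*$ for large $k$.

Finally, suppose a field lies between $\Phi^k(z)$ and $\Phi^k(y)$. A firing keeps it there, and puts the value of the firing device between the values of $\Phi^{k+1}(z)$ and $\Phi^{k+1}(y)$. By induction, every $k$-fair sequence leads from $F$ to a field between $\Phi^k(z)$ and $\Phi^k(y)$. For large $k$ that field is $x^*$.
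\end{proof}

\end{document}
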